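\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Eo{\mathbb{E}^{\circ}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Nc{\mathcal{N}}
\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}
\def\x{\times}
\def\eps{\varepsilon}
\def\De{\Delta_{\varepsilon}}

\title{A $C^1$-It\^o's formula for flows of weak Dirichlet distributions}
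\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We establish an It\^o's formula for $C^1$-functionals of the flow of conditional laws of a c\`adl\`ag weak Dirichlet process, with a general common noise filtration. This settles a question of Bouchard, Tan and Wang (2023), who treated continuous semimartingales. We give a necessary and sufficient condition for the formula, and show that it is met whenever a conditional energy, computed from prediction errors, is bounded in probability. Two counterexamples show that this bound cannot be replaced by any diverging one. In the first, the process is bounded and has smooth paths.
\end{abstract}

\section{Introduction}

A $C^1$-function of a semimartingale need not be a semimartingale, but it still has a martingale part, given by the first order term of It\^o's formula. The appropriate framework is that of weak Dirichlet processes \cite{ER}. These are the sums of a local martingale and an orthogonal process, that is, a process having zero covariation, in the sense of \cite{RV}, with all continuous local martingales. Gozzi and Russo \cite{GR} proved the $C^1$-formula for continuous weak Dirichlet processes with finite quadratic variation. Jumps were considered in \cite{CJMS,BR17}, and Bandini and Russo \cite{BR} then weakened the existence of the quadratic variation to the tightness of its approximations.

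\vspace{0.5em}

In mean-field problems, the state variable is the flow $m_t=\Lc(X_t|\Gc)$ of the laws of a process $X$ given a common noise $\Gc$. For $C^2$-functionals of this flow, It\^o's formula is now available for general semimartingales, see \cite{BLPR,CD,FTT,GZ,TT}, and \cite{Cav} for a Sobolev version without common noise. At the $C^1$ level, the only result we know of is due to Bouchard, Tan and Wang \cite{BTW}. They consider a continuous semimartingale
$$
X_t=X_0+A_t+M_t+\int_0^t\sigma^\circ_s\,dM^\circ_s,
$$
where $M^\circ$ generates $\Gc$ and $A$ has locally square integrable variation, together with a continuous weak Dirichlet process $Y$ with finite quadratic variation and martingale part $M^Y$. Under an additional bound on $D_mF$, they show that
\begin{equation}\label{eq:intro}
F(t,Y_t,m_t)-\int_0^tD_yF(s,Y_s,m_s)\,dM^Y_s-\int_0^t\E\big[D_mF(s,y,m_s,X_s)\sigma^\circ_s\big|\Gc\big]_{y=Y_s}dM^\circ_s
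\end{equation}
is orthogonal. In the remark following their theorem, they ask whether this remains true when $A$ is merely orthogonal.

\vspace{0.5em}

We answer this question by determining exactly when the formula holds. We let $X$ and $Y$ be c\`adl\`ag weak Dirichlet processes, the common noise be any sub-filtration satisfying the $(H)$-hypothesis, and $F$ be $C^1$ in the sense of Lions, with no growth condition. Theorem \ref{thm:main} states that the formula is valid for all such $F$ if and only if it is valid for the linear functionals $\int\varphi\,dm_t$, $\varphi\in C_c^\infty$, and the approximate covariations satisfy an a priori bound in probability. It also states that both conditions are met as soon as
\begin{equation}\label{eq:introQ}
\frac1\eps\int_0^T\Big(\E\big[|X_{s+\eps}-\bar X^\eps_s|^2\big|\Gc\big]+|Y_{s+\eps}-\bar Y^\eps_s|^2\Big)ds,\quad \eps\in(0,1],
\end{equation}
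is bounded in probability, for some predictions $\bar X^\eps_s$ and $\bar Y^\eps_s$ known at time $s$. The choice $(\bar X^\eps,\bar Y^\eps)=(X,Y)$ covers the processes of \cite{BTW} and of \cite{BR}. Other choices allow for infinite quadratic variation, for instance an idiosyncratic fractional noise with any Hurst index. The result therefore goes beyond the stability theorem of \cite{BR} even when $F$ does not depend on $m$.

\vspace{0.5em}

Our second result, Theorem \ref{thm:sharp}, is that the bound on \eqref{eq:introQ} is optimal as a growth condition. If this energy is allowed to diverge as $\eps\to0$, however slowly, then the formula can fail in either variable. In particular, there is a bounded process $X$ with $C^\infty$ paths whose conditional mean is a non-constant continuous martingale. Thus the answer to the question of \cite{BTW} is negative without a further assumption, even for Dirichlet processes and linear $F$.

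\vspace{0.5em}

Section \ref{sec:Ito} contains the formula and its proof. The counterexamples are constructed in Section \ref{sec:sharp}.

\section{A \texorpdfstring{$C^1$}{C1}-It\^o's formula for flows of weak Dirichlet distributions}\label{sec:Ito}

We work on a complete probability space $(\Omega,\Fc,\P)$ with a filtration $\F=(\Fc_t)_{t\ge0}$. All filtrations are augmented so as to satisfy the usual conditions, and $\eps$ always ranges over $(0,1]$.

\subsection{Preliminaries}

For processes $U$ and $V$, we write $\De U_s:=U_{s+\eps}-U_s$, $|U|^*_T:=\sup_{t\le T}|U_t|$ and
$$
[U,V]^\eps_t:=\frac1\eps\int_0^t\De U_s\,\De V_s\,ds .
$$
Uniform convergence on compacts in probability is abbreviated to u.c.p.

\begin{definition}
(i) The covariation $[U,V]$ of two c\`adl\`ag processes is the u.c.p.\ limit of $[U,V]^\eps$ as $\eps\to0$, when it exists.

\noindent(ii) An adapted c\`adl\`ag process $A$ is orthogonal if $[A,N]=0$ for all continuous $\F$-local martingales $N$.

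\noindent(iii) A weak Dirichlet process is an adapted process $U=U_0+A^U+M^U$, where $A^U$ is orthogonal, $M^U$ is a continuous local martingale, and $A^U_0=M^U_0=0$.
\end{definition}

For a semimartingale $U$ and a continuous local martingale $N$, $[U,N]$ is the usual bracket \cite[Proposition 1.1]{RV}. Purely discontinuous local martingales are thus orthogonal, and nothing is lost by taking $M^U$ continuous. With this convention the decomposition is unique \cite[Section 3.1]{BR}.

Let $\Mc$ be the Hilbert space of continuous $L^2$-bounded martingales starting at $0$, with $\|N\|^2:=\E[N]_\infty$. By localization, it suffices to test orthogonality on $\Mc$. For $N\in\Mc$, one has $\E[N,N]^\eps_T\le\|N\|^2$, and $w_N(\eps):=\sup_{|t-s|\le\eps}|N_t-N_s|\to0$ a.s.

\begin{lemma}\label{lem:basic}
Let $N\in\Mc$ be a martingale for a filtration $\mathbb H=(\Hc_t)_{t\ge0}$.

\noindent{\rm(i)} If $h$ is bounded and $\mathbb H$-progressive, then $\big|\frac1\eps\int_0^\cdot h_s\De N_s\,ds\big|^*_T$ has $L^2$-norm at most $6\|h\|_\infty\|N\|$.

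\noindent{\rm(ii)} If $V$ is c\`adl\`ag and $V_t$ is $\Hc_0$-measurable for all $t$, then $[V,N]=0$.
\end{lemma}

\begin{proof}
Set $\bar h_r:=\frac1\eps\int_{(r-\eps)_+}^rh_s\,ds$. The stochastic Fubini theorem gives
\begin{equation}\label{eq:fubini}
\frac1\eps\int_0^th_s\De N_s\,ds=\int_0^t\bar h_r\,dN_r+\frac1\eps\int_{(t-\eps)_+}^th_s(N_{s+\eps}-N_t)\,ds .
\end{equation}
The last term is at most $|h|^*_t\,w_N(\eps)\le2\|h\|_\infty|N|^*_\infty$ in absolute value, so (i) follows from Doob's inequality. For (ii), we may assume that $V$ is bounded on $[0,T+1]$, since $\{|V|^*_{T+1}\le n\}\in\Hc_0$. With $h=\De V$, one has $\bar h_r\to V_r-V_{r-}$ for all $r>0$. This limit vanishes $d[N]$-a.e., and we conclude by dominated convergence.
\end{proof}

Let $\Pc_2(\R^d)$ be the set of probability measures with finite second moment, endowed with the Wasserstein distance $\Wc_2$. We write $\mu(\varphi):=\int\varphi\,d\mu$, and denote by $z=(t,y,\mu)$ the points of the Polish space
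$$
S:=\R_+\x\R^d\x\Pc_2(\R^d).
$$

\begin{definition}
A function $F:S\to\R$ belongs to $C^{0,1,1}$ if its lift $\tilde F(t,y,\xi):=F(t,y,\Lc(\xi))$, $\xi\in L^2([0,1];\R^d)$, is Fr\'echet differentiable in $(y,\xi)$, and if $\tilde F$ and its gradient are jointly continuous in $(t,y,\xi)$.
\end{definition}

We use the following result of Gangbo and Tudorascu \cite[Section 3]{GT}: the gradient of the lift in $\xi$ has the form $D_mF(t,y,\Lc(\xi),\xi)$, where
\begin{equation}\label{eq:tangent}
D_mF(t,y,\mu,\cdot)\ \mbox{ belongs to the closure of }\ \{\nabla\varphi:\varphi\in C_c^\infty(\R^d)\}\ \mbox{ in }L^2(\mu).
\end{equation}
The vector measure $D_mF(z,x)\mu(dx)$ is weakly continuous in $z$, so its density $D_mF$ can be chosen jointly Borel. The function
$$
|DF|(z):=\big(|D_yF(z)|^2+\|D_mF(z,\cdot)\|^2_{L^2(\mu)}\big)^{1/2}
$$
is continuous on $S$. The class $C^{0,1,1}$ is stable under products and composition with $C^1$-functions, with the usual rules of differentiation. We let $C^{0,1,1}_b$ be the Banach space of its elements such that $\|F\|:=\sup|F|+\sup|DF|<\infty$. Lifting an optimal coupling, one gets
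\begin{equation}\label{eq:lip}
|F(t,y,\mu)-F(t,y',\mu')|^2\le\|F\|^2\big(|y-y'|^2+\Wc_2^2(\mu,\mu')\big).
\end{equation}
By a \emph{linear functional}, we mean a map $\ell(t,y,\mu)=p\cdot y+\mu(\varphi)$ with $p\in\R^d$ and $\varphi\in C_c^\infty(\R^d)$. It satisfies $D_y\ell=p$ and $D_m\ell=\nabla\varphi$.

\begin{remark}
In \cite{BTW}, $D_mF$ is the gradient of a linear functional derivative, and is assumed to be jointly continuous with linear growth in $x$. Reading this growth condition locally uniformly in $(t,y,\mu)$, Vitali's theorem shows that $(z,\xi)\mapsto D_mF(z,\xi)\in L^2$ is continuous. Such functions therefore belong to our class $C^{0,1,1}$, with the same derivative (see also \cite[Vol.~I, Proposition 5.48]{CD}).
\end{remark}

\begin{lemma}\label{lem:cutoff}
Let $K\subset O\subset S$, with $K$ compact and $O$ open. There is $\chi\in C_b^{0,1,1}$, with values in $[0,1]$ and support in $O$, which equals $1$ on a neighborhood of $K$.
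\end{lemma}

\begin{proof}
The topology of $\Pc_2(\R^d)$ is generated by the maps $\mu(|x|^2)$ and $\mu(\varphi)$, $\varphi\in C_c^\infty$. Each $z\in K$ thus has a neighborhood $\Phi^{-1}(V)\subset O$, where $\Phi=(t,y,\mu(|x|^2),\mu(\varphi_1),\dots,\mu(\varphi_k))$ and $V$ is an open set of a Euclidean space. Take $\theta\in C_c^\infty(V;[0,1])$ equal to $1$ near $\Phi(z)$. Then $\chi_z:=\theta\circ\Phi$ belongs to $C_b^{0,1,1}$, because $\mu(|x|^2)$ is bounded on its support. By compactness, $\chi:=1-\prod_i(1-\chi_{z_i})$ is suitable for some finite family $(z_i)$.
\end{proof}

\subsection{Main Result}

The common noise is a sub-filtration $\G=(\Gc_t)_{t\ge0}$ of $\F$. We set $\Gc:=\bigvee_t\Gc_t$ and $\Eo:=\E[\,\cdot\,|\Gc]$. Let $X$ and $Y$ be $\R^d$-valued c\`adl\`ag weak Dirichlet processes, with
\begin{equation}\label{eq:X}
X_t=X_0+A_t+M^X_t,\qquad M^X_t=M_t+\sum_{k\ge1}\int_0^t\sigma^{\circ,k}_s\,dM^{\circ,k}_s .
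\end{equation}
Here $A$ is orthogonal, the $\sigma^{\circ,k}$ are $\R^d$-valued and $\F$-progressive, the $M^{\circ,k}$ are real continuous $\G$-local martingales with $[M^{\circ,k},M^{\circ,l}]=0$ for $k\neq l$, and $M$ has zero bracket with all continuous $\G$-local martingales. We put
$$
\Sigma_t:=\sum_{k\ge1}\int_0^t|\sigma^{\circ,k}_s|^2\,d[M^{\circ,k}]_s .
$$

\begin{assumption}\label{ass:main}
{\rm(i)} The $(H)$-hypothesis holds: $\Eo[\xi]=\E[\xi|\Gc_t]$ for every $t\ge0$ and every bounded $\Fc_t$-measurable $\xi$.

\noindent{\rm(ii)} $\Eo\big[(|X|^*_T)^2+\Sigma_T\big]<\infty$ a.s., for every $T>0$.
\end{assumption}

The $(H)$-hypothesis is equivalent to every $\G$-martingale being an $\F$-martingale, and it extends to $\G$-stopping times \cite{BY}. We denote by $\Mc^\circ$ the set of $\G$-adapted elements of $\Mc$, and by $\Mc^{\parallel}$ the closed linear span in $\Mc$ of the martingales
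\begin{equation}\label{eq:elem}
\zeta\,(N_{\cdot\wedge v}-N_{\cdot\wedge u}),\qquad N\in\Mc^\circ,\ \ u\le v,\ \ \zeta\in L^\infty(\Fc_u).
\end{equation}
If $N'\in\Mc$ is in the Hilbert orthogonal complement of $\Mc^\parallel$ and $N\in\Mc^\circ$, then $[N',N]$ is a continuous martingale of finite variation, so that $[N',N]=0$.

\begin{remark}
Under the $(H)$-hypothesis, the form of $M^X$ in \eqref{eq:X} is not a restriction. Indeed, the projections on $\Mc^\parallel$ of the components of $M^X$, stopped along a localizing sequence, involve only countably many elements of $\Mc^\circ$. Their Kunita--Watanabe orthogonalization in $\G$ provides the $M^{\circ,k}$.
\end{remark}

Let $m_t=\Lc(X_t|\Gc)$ be the marginals of a regular conditional law of the path of $X$. By Assumption \ref{ass:main} and dominated convergence, $m$ is $\G$-adapted and c\`adl\`ag in $\Pc_2(\R^d)$. We set
$$
Z_t:=(t,Y_t,m_t).
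$$
For a general $\F$-progressive process $\xi$, we take $\Lc(\xi_s|\Gc)$ and $\Eo[f(\xi_s)]$ in their $\G$-optional versions, given by optional projection \cite{Yor}. This is consistent with the definition of $m$. By a time change and the $(H)$-hypothesis at stopping times,
\begin{equation}\label{eq:condFub}
\Eo\Big[\int_0^t\xi_s\,dC_s\Big]=\int_0^t\Eo[\xi_s]\,dC_s
\end{equation}
whenever $\xi\ge0$ and $C$ is continuous, non-decreasing and $\G$-adapted.

For $F\in C^{0,1,1}$, the candidate martingale part of $F(Z)$ is
\begin{equation}\label{eq:Lambda}
\Lambda^F_t:=\int_0^tD_yF(Z_s)\cdot dM^Y_s+\sum_{k\ge1}\int_0^t\Eo\big[D_mF(s,y,m_s,X_s)\cdot\sigma^{\circ,k}_s\big]_{y=Y_s}\,dM^{\circ,k}_s ,
\end{equation}
where the conditional expectation is the integral of $(x,v)\mapsto D_mF(Z_s,x)\cdot v$ against $\Lc(X_s,\sigma^{\circ,k}_s|\Gc)$. The process $\Theta:=\operatorname{tr}[M^Y]+\sum_k\int_0^\cdot\Eo[|\sigma^{\circ,k}_s|^2]\,d[M^{\circ,k}]_s$ is finite by \eqref{eq:condFub}, and $|DF|(Z)$ is c\`adl\`ag. By the Cauchy--Schwarz inequality, $\Lambda^F$ is therefore a well-defined continuous local martingale. It is linear in $F$ and satisfies
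\begin{equation}\label{eq:LambdaBound}
d[\Lambda^F]_s\le2\,|DF|^2(Z_s)\,d\Theta_s .
\end{equation}

Our sufficient condition for the formula is the following.

\begin{assumption}\label{ass:energy}
There are $\F$-progressive $\R^d$-valued processes $\bar X^\eps$ and $\bar Y^\eps$ such that, for every $T>0$, the family
$$
\frac1\eps\int_0^T\Big(\Eo\big[|X_{s+\eps}-\bar X^\eps_s|^2\big]+|Y_{s+\eps}-\bar Y^\eps_s|^2\Big)ds,\qquad\eps\in(0,1],
$$
is bounded in probability.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, and consider the formula
\begin{equation}\label{eq:Ito}
F(t,Y_t,m_t)=F(0,Y_0,m_0)+\Lambda^F_t+\Gamma_t,\quad t\ge0,\quad\mbox{with $\Gamma$ orthogonal.}
\end{equation}
{\rm(i)} It holds for every $F\in C^{0,1,1}$ if and only if the two following conditions are satisfied:
\begin{itemize}
\item[{\rm(L)}] it holds for $F(t,y,\mu)=\mu(\varphi)$, for every $\varphi\in C_c^\infty(\R^d)$;
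\item[{\rm(B)}] for every $T>0$, the random variables $\big|[F(Z),N]^\eps\big|^*_T$, where $\eps\in(0,1]$ and $F$, $N$ range over the unit balls of $C_b^{0,1,1}$ and $\Mc$, form a family that is bounded in probability.
\end{itemize}
{\rm(ii)} Assumption \ref{ass:energy} implies {\rm(L)} and {\rm(B)}, and hence \eqref{eq:Ito} for every $F\in C^{0,1,1}$.
\end{theorem}

We first relate this statement to earlier ones.

\begin{remark}
(i) Let $X=X_0+L+V$, with $L$ a c\`adl\`ag martingale and $V$ of finite total variation $|V|$. Suppose that $X_0\in L^2$ and that, along $\G$-stopping times $\tau_n\uparrow\infty$,
$$
c_{n,T}:=\E\big[\operatorname{tr}[L]_{\tau_n\wedge T}+|V|^2_{\tau_n\wedge T}\big]<\infty\quad\mbox{for all }n,T.
$$
The stopped process satisfies $\frac1\eps\E\int_0^T|\De X^{\tau_n}_s|^2ds\le2c_{n,T+1}$, and $\{\tau_n>T+1\}\in\Gc$. Hence Assumption \ref{ass:main}(ii) holds, as does the part of Assumption \ref{ass:energy} concerning $X$, with $\bar X^\eps=X$. The part concerning $Y$ holds with $\bar Y^\eps=Y$ if $Y$ has finite quadratic variation, or weakly finite quadratic variation in the sense of \cite[Section 3.4]{BR}. We thus recover \eqref{eq:intro} without the additional bound on $D_mF$ used in \cite{BTW}, and extend it to idiosyncratic and common jumps.

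\vspace{0.5em}

\noindent(ii) As in \cite{BR}, the formula identifies the continuous martingale part of $F(Z)$. The jumps are contained in $\Gamma$.

\vspace{0.5em}

\noindent(iii) Condition (B) is an a priori estimate, in the spirit of the Bichteler--Dellacherie characterization of semimartingales. It involves no convergence and makes no reference to $\Lambda^F$. When $X=0$, (L) is trivial, so that (B) alone characterizes the weak Dirichlet processes $Y$ that obey the formula of Gozzi and Russo.

\vspace{0.5em}

\noindent(iv) The notion of energy, and the centering of increments by their predictions, go back to Graversen and Rao \cite{GrR}, see also \cite{CJMS}. The proofs in \cite{GR,BTW} rest on a Taylor expansion, whose remainder is not controlled by (B). We replace it by Lemma \ref{lem:lusin}, which is inspired by Alberti's Lusin-type theorem for gradients \cite{Alb}.
\end{remark}

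\begin{proof}[Proof of Theorem \ref{thm:main}]
For $F\in C^{0,1,1}$ and $N\in\Mc$, define
$$
R^\eps(F,N):=[F(Z),N]^\eps-[\Lambda^F,N],\qquad\rho_T(F,N):=\limsup_{\eps\to0}\E\big[1\wedge|R^\eps(F,N)|^*_T\big].
$$
Since $R^\eps$ is bilinear, $\rho_T$ is subadditive in each argument. Formula \eqref{eq:Ito} means that $\rho_T(F,N)=0$ for all $T>0$ and $N\in\Mc$. By \eqref{eq:LambdaBound}, $|[\Lambda^F,N]|^*_T\le\|F\|(2\Theta_T[N]_T)^{1/2}$. Under (B), bilinearity then yields a non-decreasing function $\varpi_T$, with $\varpi_T(0+)=0$, such that
\begin{equation}\label{eq:modulus}
\rho_T(F,N)\le\varpi_T\big(\|F\|\,\|N\|\big),\qquad F\in C_b^{0,1,1},\ N\in\Mc .
\end{equation}

\noindent(i) The necessity of (L) is clear, and that of (B) is Lemma \ref{lem:nec} below. Their sufficiency is Lemma \ref{lem:suff}.

\vspace{0.5em}

\noindent(ii) Let $\bar m^\eps_s:=\Lc(\bar X^\eps_s|\Gc)$, replaced by $\delta_0$ when its second moment is infinite. Then
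$$
\Wc_2^2(m_{s+\eps},\bar m^\eps_s)\le\Eo\big[|X_{s+\eps}-\bar X^\eps_s|^2\big],\qquad ds\x d\P\mbox{-a.e.},
$$
so (B) follows from Lemma \ref{lem:B}. Condition (L) is Lemma \ref{lem:L}.
\end{proof}

Assumption \ref{ass:main} is in force in the following lemmas.

\begin{lemma}\label{lem:nec}
If $F(Z)$ is a weak Dirichlet process for every $F\in C_b^{0,1,1}$, then {\rm(B)} holds.
\end{lemma}

\begin{proof}
We regard $b_\eps(F,N):=[F(Z),N]^\eps$ as an element of $L^0(\Omega;C([0,T]))$, a topological vector space whose bounded sets are those bounded in probability. We have
$$
|b_\eps(F,N)|^*_T\le4T\eps^{-1}\|F\|\,|N|^*_\infty ,
$$
so $b_\eps$ is continuous in each argument. For fixed $(F,N)$, this bound and the convergence as $\eps\to0$ show that $\{b_\eps(F,N):\eps\in(0,1]\}$ is bounded.

By the Banach--Steinhaus theorem \cite[Theorems 2.4 and 2.6]{Rud}, a pointwise bounded family of continuous linear maps from a Banach space to a topological vector space is uniformly bounded on the unit ball. Applied on $\Mc$, it shows that $\{b_\eps(F,N):\eps\in(0,1],\|N\|\le1\}$ is bounded for each $F$. A second application, on $C_b^{0,1,1}$ and to the maps $b_\eps(\cdot,N)$ with $\|N\|\le1$, gives (B).
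\end{proof}

\begin{lemma}\label{lem:lusin}
Let $F\in C^{0,1,1}$, $\delta>0$, and let $\pi$ be a finite Borel measure on $S$. There exist $H\in C_b^{0,1,1}$, finitely many disjoint open sets $O_i$, linear functionals $\ell_i$ and signs $e_i\in\{-1,1\}$ such that
$$
\|H\|\le2\delta,\qquad\pi\Big(S\setminus\bigcup_iO_i\Big)\le2\delta,\qquad F-\ell_i-e_iH\ \mbox{ is constant on }O_i .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:tangent}, for each $z\in S$ there is a linear functional $\ell$ with $|D(F-\ell)|(z)<\delta$. By continuity, this inequality holds on an open neighborhood of $z$. Countably many of these neighborhoods cover $S$. By inner regularity of $\pi$, we can then find disjoint compact sets $K_1,\dots,K_J$, disjoint open sets $V_j\supset K_j$ and linear functionals $\ell'_j$ such that, with $G_j:=F-\ell'_j$,
$$
\pi\Big(S\setminus\bigcup_jK_j\Big)\le\delta,\qquad|DG_j|<\delta\ \mbox{ on }V_j .
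$$
Let $\chi_j$ be given by Lemma \ref{lem:cutoff}, with support in $V_j$ and equal to $1$ on an open set $V'_j\supset K_j$. Fix $a>0$ and $\gamma\in(0,1/2)$ such that $a(1+\max_j\|\chi_j\|)\le\delta$ and $2\gamma\pi(S)\le\delta$.

Let $h\in C^1(\R)$ be a smoothed triangle wave: $|h|\le1$, $|h'|\le1$, and $h'=(-1)^n$ on $I_n:=(n+\gamma,n+1-\gamma)$ for each $n\in\Z$. For any $u\in\R$, the set of $c\in[0,1]$ such that $u-c\notin\bigcup_nI_n$ has Lebesgue measure $2\gamma$. By Fubini's theorem, there is $c\in[0,1]$ with
\begin{equation}\label{eq:shift}
\sum_j\pi\Big\{z\in K_j:\ G_j(z)/a-c\notin\bigcup_nI_n\Big\}\le2\gamma\pi(S)\le\delta .
\end{equation}
Define
$$
H:=a\sum_j\chi_j\,h(G_j/a-c).
$$
The summands have disjoint supports. Hence $|H|\le a$ and $|DH|\le a\max_j\|\chi_j\|+\delta$, so that $\|H\|\le2\delta$. The open sets $O_{j,n}:=\{z\in V'_j:G_j(z)/a-c\in I_n\}$ are disjoint, and $G_j-(-1)^nH$ is constant on $O_{j,n}$. We keep those $O_{j,n}$ that meet $K_j$. They are finitely many, as $G_j$ is bounded on $K_j$. By \eqref{eq:shift}, they cover $S$ up to a set of $\pi$-measure at most $2\delta$.
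\end{proof}

\begin{lemma}\label{lem:suff}
Under {\rm(L)} and {\rm(B)}, formula \eqref{eq:Ito} holds for every $F\in C^{0,1,1}$.
\end{lemma}

\begin{proof}
Fix $T>0$, $N\in\Mc$ and $\delta>0$. By (L) and the decomposition of $Y$, the formula holds for all linear functionals.

\vspace{0.5em}

\noindent(i) Suppose that $F\in C_b^{0,1,1}$. We apply Lemma \ref{lem:lusin} to the occupation measure
$$
\pi(B):=\E\int_0^\infty\1_B(Z_s)\,d[N]_s .
$$
Given $n\ge1$, let $t_k:=k2^{-n}$ and
$$
\tau^i_k:=\inf\{s\ge t_k:Z_s\notin O_i\}\wedge t_{k+1},\qquad J^i:=\sum_{0\le k<n2^n}\1_{(t_k,\tau^i_k]},\qquad N^i:=\int_0^\cdot J^i_s\,dN_s .
$$
As the $O_i$ are disjoint, for each $k$ at most one $\tau^i_k$ exceeds $t_k$. Hence $\sum_iJ^i\le1$ and $\|\sum_ie_iN^i\|\le\|N\|$. If $Z$ is continuous at $s>0$ and $Z_s\in O_i$, then $J^i_s=1$ for all large $n$. Since $d[N]$ does not charge the jump times of $Z$, we can fix $n$ such that
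$$
\Big\|N-\sum_iN^i\Big\|^2\le3\delta .
$$

Let $G_i:=F-\ell_i-e_iH$, and consider one of the summands $N':=N_{\cdot\wedge\tau^i_k}-N_{\cdot\wedge t_k}$ of $N^i$. On $[t_k,\tau^i_k)$, the process $G_i(Z)$ is constant and $|DG_i|(Z)=0$. Thus $[\Lambda^{G_i},N']=0$ by \eqref{eq:LambdaBound}. Moreover, the product $\De G_i(Z)_s\,\De N'_s$ vanishes unless $s\in[t_k-\eps,t_k]\cup[\tau^i_k-\eps,\tau^i_k]$. It follows that
$$
|R^\eps(G_i,N')|^*_T\le4\,|G_i(Z)|^*_{T+1}\,w_N(\eps)\longrightarrow0,\quad\mbox{a.s.}
$$
Summing over $k$ gives $\rho_T(G_i,N^i)=0$. We also have $\rho_T(\ell_i,N^i)=0$. Now
$$
R^\eps(F,N)=R^\eps\Big(F,N-\sum_iN^i\Big)+R^\eps\Big(H,\sum_ie_iN^i\Big)+\sum_i\big(R^\eps(\ell_i,N^i)+R^\eps(G_i,N^i)\big),
$$
so that, by \eqref{eq:modulus},
$$
\rho_T(F,N)\le\varpi_T\big(\sqrt{3\delta}\,\|F\|\big)+\varpi_T\big(2\delta\|N\|\big).
$$
Letting $\delta\to0$, we obtain $\rho_T(F,N)=0$.

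\vspace{0.5em}

\noindent(ii) Let $F\in C^{0,1,1}$. The law of the c\`adl\`ag process $Z$ is tight, so there is a compact set $K\subset S$ such that the event $\Omega_\delta:=\{Z_s\in K\mbox{ for all }s\le T+1\}$ has probability at least $1-\delta$, see \cite[Remark 3.7.3]{EK}. The functions $F$ and $|DF|$ are bounded on an open set $O\supset K$. With $\chi$ as in Lemma \ref{lem:cutoff}, $\chi F$ belongs to $C_b^{0,1,1}$ and coincides with $F$ near $K$. On $\Omega_\delta$, we then have $R^\eps(F,N)=R^\eps(\chi F,N)$ on $[0,T]$, by \eqref{eq:LambdaBound}. Step (i) gives $\rho_T(F,N)\le\delta$, and $\delta$ is arbitrary.
\end{proof}

This completes the proof of Theorem \ref{thm:main}(i). We turn to the two lemmas used for part (ii).

\begin{lemma}\label{lem:B}
Suppose that there are $\F$-progressive processes $\bar Y^\eps$ and $\bar m^\eps$, with values in $\R^d$ and $\Pc_2(\R^d)$, such that
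$$
Q^\eps_T:=\frac1\eps\int_0^T\big(|Y_{s+\eps}-\bar Y^\eps_s|^2+\Wc_2^2(m_{s+\eps},\bar m^\eps_s)\big)ds,\qquad\eps\in(0,1],
$$
is bounded in probability for every $T$. Then {\rm(B)} holds.
\end{lemma}

\begin{proof}
Let $\|F\|\le1$ and $\|N\|\le1$. The process $h_s:=F(s+\eps,\bar Y^\eps_s,\bar m^\eps_s)-F(Z_s)$ is progressive and bounded by $2$. Estimating $\De F(Z)_s-h_s$ by \eqref{eq:lip}, we get
\begin{equation}\label{eq:split}
\big|[F(Z),N]^\eps\big|^*_T\le\big(Q^\eps_T\,[N,N]^\eps_T\big)^{1/2}+\Big|\frac1\eps\int_0^\cdot h_s\De N_s\,ds\Big|^*_T .
\end{equation}
Here $\E[N,N]^\eps_T\le1$, and the last term has $L^2$-norm at most $12$ by Lemma \ref{lem:basic}(i).
\end{proof}

\begin{lemma}\label{lem:L}
Assumption \ref{ass:energy} implies {\rm(L)}.
\end{lemma}

\begin{proof}
Let $F(t,y,\mu)=\mu(\varphi)$ with $\varphi\in C_c^\infty$, normalized so that $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1$. Set $U:=\varphi(X)$ and $V:=m(\varphi)=F(Z)$. We already know that (B) holds. By \eqref{eq:modulus},
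$$
\Nc:=\{N\in\Mc:\ \rho_T(F,N)=0\mbox{ for all }T\}
$$
is therefore a closed subspace of $\Mc$. We must show that $\Nc=\Mc$.

\vspace{0.5em}

\noindent(i) We first decompose $U$. Let $q^\eps_T:=\frac1\eps\int_0^T|X_{s+\eps}-\bar X^\eps_s|^2ds$. This family is bounded in probability, since
$$
\P[q^\eps_T>a]\le\P\big[\Eo[q^\eps_T]>b\big]+b/a,\qquad a,b>0 .
$$
Apply Lemmas \ref{lem:B} and \ref{lem:suff} with the pair $(0,X)$ in place of $(X,Y)$, for which (L) is trivial. It follows that $U$ is a weak Dirichlet process, with $M^U=\int_0^\cdot\nabla\varphi(X_s)\cdot dM^X_s$.

\vspace{0.5em}

\noindent(ii) Let $N\in\Mc^\circ$. As $[M,N]=0$,
$$
[M^U,N]=\sum_k\int_0^\cdot\nabla\varphi(X_s)\cdot\sigma^{\circ,k}_s\,d[M^{\circ,k},N]_s .
$$
By the Kunita--Watanabe inequality and the orthogonality of the $M^{\circ,k}$, the total variations of these terms on $[0,T]$ add up to at most $(\Sigma_T[N]_T)^{1/2}$. Since $N$ is $\G$-adapted, Fubini's theorem and \eqref{eq:condFub} give, for each $t$,
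$$
[V,N]^\eps_t=\Eo\big[[U,N]^\eps_t\big],\qquad[\Lambda^F,N]_t=\Eo\big[[M^U,N]_t\big].
$$
Taking the supremum over rational times, we obtain
$$
|R^\eps(F,N)|^*_T\le\Eo[\xi_\eps],\qquad\mbox{where }\ \xi_\eps:=\big|[U,N]^\eps-[M^U,N]\big|^*_T .
$$
By Step (i), $\xi_\eps\to0$ in probability. Moreover, \eqref{eq:split} for the pair $(0,X)$ yields
$$
\xi_\eps\le\big(q^\eps_T\,[N,N]^\eps_T\big)^{1/2}+\zeta_\eps+\big(\Sigma_T[N]_T\big)^{1/2},\qquad\mbox{with }\|\zeta_\eps\|_{L^2}\le12 .
$$
The variables $[N,N]^\eps_T$ and $[N]_T$ are $\Gc$-measurable. Hence Assumptions \ref{ass:main} and \ref{ass:energy} show that $\Eo[\xi_\eps^2]$ is bounded in probability. In the inequality
$$
\Eo[\xi_\eps]\le\Eo[\xi_\eps\wedge a]+a^{-1}\Eo[\xi_\eps^2],
$$
we let $\eps\to0$ and then $a\to\infty$, to find that $\Eo[\xi_\eps]\to0$ in probability. Thus $\Mc^\circ\subset\Nc$.

\vspace{0.5em}

\noindent(iii) Let $N'=\zeta(N_{\cdot\wedge v}-N_{\cdot\wedge u})$ be as in \eqref{eq:elem}. Then $\De N'_s=\zeta\1_{[u,v]}(s)\De N_s$ for $s$ outside $[u-\eps,u]\cup[v-\eps,v]$. Consequently, uniformly in $t$,
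$$
R^\eps_t(F,N')=\zeta\big(R^\eps_{t\wedge v}(F,N)-R^\eps_{t\wedge u}(F,N)\big)+O\big(w_N(\eps)\big).
$$
By Step (ii), $N'\in\Nc$. Since $\Nc$ is a closed subspace, $\Mc^\parallel\subset\Nc$.

\vspace{0.5em}

\noindent(iv) Finally, let $N$ belong to the orthogonal complement of $\Mc^\parallel$. It has zero bracket with all continuous $\G$-local martingales, so $[\Lambda^F,N]=0$. It also has zero bracket with every purely discontinuous square integrable $\G$-martingale. Indeed, such a martingale is an $L^2$-limit of $\G$-martingales of finite variation \cite[Chapter VIII]{DM}, and these are $\F$-martingales.

Now let $\zeta\in L^\infty(\Gc)$ and $\zeta_t:=\E[\zeta|\Gc_t]=\E[\zeta|\Fc_t]$. By the above, $(\zeta_tN_t)_{t\ge0}$ is an $\F$-martingale. For $s\le t$ and $D\in\Fc_s$, this gives
$$
\E\big[\zeta\1_D(N_t-N_s)\big]=\E\big[\1_D(\zeta_tN_t-\zeta_sN_s)\big]=0 .
$$
So $N$ is a martingale for $(\Fc_t\vee\Gc)_{t\ge0}$ and, by continuity, for its augmentation. As $V$ is $\Gc$-measurable, Lemma \ref{lem:basic}(ii) gives $[V,N]=0$. Hence $N\in\Nc$, and $\Nc=\Mc$.
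\end{proof}

\begin{example}
Let $d=1$ and let $\G$ be generated by a Brownian motion $W^\circ$. Let $B$ be any c\`adl\`ag process independent of $W^\circ$, with $|B|^*_T\in L^2$ for all $T$, and take $\Fc_t:=\Gc_t\vee\sigma(B)$. Consider
$$
X_t=B_t+\int_0^tb_r\,dr+I_t,\qquad I_t:=\int_0^t\kappa(t-r)\,\sigma_r\,dW^\circ_r ,
$$
where $b$ and $\sigma$ are bounded and progressive, and $\kappa$ is H\"older continuous on $\R_+$, with any exponent. By Kolmogorov's criterion, $I$ is continuous and $|I|^*_T\in L^2$. With $\bar I^\eps_s:=\E[I_{s+\eps}|\Fc_s]$,
$$
\De I_s=\kappa(0)\int_s^{s+\eps}\sigma_r\,dW^\circ_r+\int_s^{s+\eps}\big(\kappa(s+\eps-r)-\kappa(0)\big)\sigma_r\,dW^\circ_r+(\bar I^\eps_s-I_s).
$$
The second term is $o(\sqrt\eps)$ in $L^2$, uniformly in $s$. The third is bounded on $[0,T]$ by $\E[|\De I|^*_T|\Fc_s]$, and so tends to $0$ u.c.p. Neither contributes to $[I,N]$, by the Cauchy--Schwarz inequality and \eqref{eq:fubini} respectively. Also, $B$ is orthogonal by Lemma \ref{lem:basic}(ii). Thus $X$ is a weak Dirichlet process with $\sigma^\circ=\kappa(0)\sigma$, and it satisfies Assumption \ref{ass:energy} with $\bar X^\eps_s:=B_{s+\eps}+\int_0^sb_r\,dr+\bar I^\eps_s$. For every $F\in C^{0,1,1}$ not depending on $y$, the continuous martingale part of $F(t,m_t)$ is therefore
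$$
\kappa(0)\int_0^t\Eo\big[D_mF(s,m_s,X_s)\,\sigma_s\big]\,dW^\circ_s .
$$
One may take for $B$ a fractional Brownian motion with Hurst index below $1/2$, whose quadratic variation is infinite.
\end{example}

\section{Optimality of the energy condition}\label{sec:sharp}

In this section $d=1$, and $\G$ is generated by a Brownian motion $W^\circ$, as allowed in \cite{BTW}. We extend processes to negative times by their initial value, and set
$$
\mathcal E_\eps(U):=\frac1\eps\,\E\int_\R|\De U_s|^2\,ds .
$$
By Theorem \ref{thm:main}, under Assumption \ref{ass:main} the formula holds if $\mathcal E_\eps(X)$ and $\mathcal E_\eps(Y)$ are bounded in $\eps$. No diverging bound is sufficient.

\begin{theorem}\label{thm:sharp}
Let $g:(0,1]\to[1,\infty)$ satisfy $g(\eps)\to\infty$ as $\eps\to0$. For each of the properties {\rm(i)} and {\rm(ii)} below, there are a filtration $\F$ satisfying the $(H)$-hypothesis and a bounded, continuous, orthogonal process $X$ which has this property and satisfies
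$$
\sup_{\eps\in(0,1]}\mathcal E_\eps(X)/g(\eps)<\infty .
$$
{\rm(i)} The paths of $X$ are $C^\infty$, and $m(\varphi)$ is a non-constant continuous martingale for some $\varphi\in C_c^\infty(\R)$. For the pair $(X,0)$, {\rm(B)} holds and {\rm(L)} fails.

\noindent{\rm(ii)} For some $f\in C^1(\R)$ with bounded derivative, $m(f)=f(X)$, and this process is not a weak Dirichlet process. For the pair $(0,X)$, {\rm(L)} holds and {\rm(B)} fails.
\end{theorem}

\begin{remark}
In both cases $M^X=0$ and Assumption \ref{ass:main} holds, so \eqref{eq:Ito} would make $m(\varphi)$ and $m(f)$ orthogonal. In (i), $X$ is bounded and $[X,X]=0$. Hence no integrability condition on $|X|^*_T$ and $[X,X]_T$ can replace Assumption \ref{ass:energy}. Nor can a condition on $m$ alone: the proof shows that the same flow is generated by an It\^o process with bounded coefficients, to which Theorem \ref{thm:main} applies.
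\end{remark}

For both constructions, we fix integer powers of two $(\delta_n)_{n\ge0}$ such that
\begin{equation}\label{eq:delta}
\delta_0=1,\qquad\delta_{n+1}\le\delta_n/256,\qquad g\ge32^n\ \mbox{ on }(0,\delta_n].
\end{equation}
The letter $C$ denotes absolute constants.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\vartheta$ be uniform on $[0,1]$, and let $\nu$ satisfy $\P[\nu=k]=2^{-k}$, $k\ge1$, with $\vartheta$, $\nu$ and $W^\circ$ independent. The $(H)$-hypothesis holds for $\Fc_t:=\Gc_t\vee\sigma(\vartheta,\nu)$. Let
$$
\tau:=1\wedge\inf\Big\{t>0:\ \sup_{0\le r<s\le t}\frac{|W^\circ_s-W^\circ_r|}{(s-r)^{1/3}}>1\Big\},\qquad\beta:=\frac16W^\circ_{\cdot\wedge\tau}.
$$
As $W^\circ$ is locally $2/5$-H\"older, $\tau>0$ a.s. So $\beta$ is a non-constant martingale, with $|\beta|\le1/6$ and $|\beta_t-\beta_s|\le|t-s|^{1/3}/6$. Given a probability density $\phi\in C_c^\infty((0,1))$, define
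$$
\beta^0:=0,\qquad\beta^k_t:=\int_0^1\beta_{t-\delta_ku}\,\phi(u)\,du,\qquad\alpha^k:=\beta^k-\beta^{k-1},\quad k\ge1,
$$
and $\alpha:=2^\nu\alpha^\nu$. These processes are adapted and have $C^\infty$ paths. For all $k\ge0$, we have $|\beta^k-\beta|\le\delta_k^{1/3}/6\le2^{-k}/6$. Hence
\begin{equation}\label{eq:alpha}
|\alpha|\le\frac12\qquad\mbox{and}\qquad\Eo[\alpha_t]=\sum_{k\ge1}\alpha^k_t=\beta_t .
\end{equation}

We next estimate the energy. One has $\mathcal E_\eps(\beta)=\E[\beta]_\infty\le1$ for all $\eps$. By Jensen's inequality, $\mathcal E_\eps(\beta^k)\le1$ and $\E\int_\R|\beta^k_t-\beta_t|^2dt\le\delta_k$ for $k\ge1$. Therefore $\mathcal E_\eps(\alpha^k)\le4$ for all $k\geq 1$, and $\mathcal E_\eps(\alpha^k)\le16\,\delta_{k-1}/\eps$ for $k\ge2$. If $\eps\in(\delta_{n+1},\delta_n]$, then by \eqref{eq:delta},
\begin{equation}\label{eq:Ealpha}
\mathcal E_\eps(\alpha)=\sum_{k\ge1}2^k\mathcal E_\eps(\alpha^k)\le4\sum_{k\le n+1}2^k+16\sum_{k\ge n+2}2^k\,256^{-(k-n-2)}\le C2^n\le Cg(\eps).
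\end{equation}

For $|b|\le1/2$, let $\mu^b$ be the law with density $1+b(2x-1)$ on $[0,1]$. Its quantile function $q(b,u)$ solves $q-bq(1-q)=u$. It is thus smooth in $b$, with
$$
0\le\partial_bq=\frac{q(1-q)}{1+b(2q-1)}\le\frac12 .
$$
We set $X_t:=q(\alpha_t,\vartheta)\in[0,1]$. This process has $C^\infty$ paths, so it is orthogonal, and $\mathcal E_\eps(X)\le Cg(\eps)$ by \eqref{eq:Ealpha}. Given $(\Gc,\nu)$, the law of $X_t$ is $\mu^{\alpha_t}$. Since $b\mapsto\mu^b$ is affine, \eqref{eq:alpha} gives
$$
m_t=\mu^{\beta_t}=\Lc\big(q(\beta_t,\vartheta)\,\big|\,\Gc\big).
$$
If $\varphi\in C_c^\infty$ satisfies $\varphi(x)=x$ on $[0,1]$, then $m_t(\varphi)=\frac12+\frac16\beta_t$. This process has non-zero bracket with $\beta$, so (L) fails. On the other hand, $\Wc_2(m_s,m_t)\le|\beta_t-\beta_s|/2$, and (B) follows from Lemma \ref{lem:B} with $\bar m^\eps=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
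Let $a_n:=8^n\sqrt{\delta_n}$, so that $a_{n+1}\le a_n/2$. For $n\ge1$, split $[1-2^{1-n},1-2^{-n})$ into $2^{-n}/(2\delta_n)$ intervals $[r-\delta_n,r+\delta_n)$, and let $\mathcal R_n$ be the set of their centers $r$. To these centers, attach symmetric signs $\eta_r$, independent of each other and of $W^\circ$. Let
$$
\Fc_t:=\Gc_t\vee\sigma(\eta_r:r\le t).
$$
The $(H)$-hypothesis holds, and $\eta_r$ is independent of $\Fc_{r-}$. With $\psi(u):=(u\wedge(1-u))_+$, define
$$
X:=\sum_{n\ge1}X^n,\qquad X^n_t:=a_n\sum_{r\in\mathcal R_n}\eta_r\,\1_{\{W^\circ_r>W^\circ_{r-\delta_n}\}}\,\psi\Big(\frac{t-r}{\delta_n}\Big).
$$
All the terms have disjoint supports in time. As $a_n\to0$, the adapted process $X$ is bounded and has a deterministic modulus of continuity.

The process $X^k$ is supported in an interval of length $2^{-k}$, is bounded by $a_k/2$, and is $a_k/\delta_k$-Lipschitz. Hence
$$
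\mathcal E_\eps(X^k)\le\frac{2^{-k}a_k^2}{\eps}\min\Big(1,\frac{\eps^2}{\delta_k^2}\Big)\le32^k\min\Big(1,\frac{\delta_k}\eps\Big).
$$
Summing the square roots and using \eqref{eq:delta}, we get $\mathcal E_\eps(X)\le C32^n\le Cg(\eps)$ for $\eps\in(\delta_{n+1},\delta_n]$.

\vspace{0.5em}

To prove that $X$ is orthogonal, let $N\in\Mc$ and $s<t$. We claim that $\E[X_t(N_t-N_s)|\Fc_s]=0$. We may assume that $t\in[r,r+\delta_k]$ for some $k$ and $r\in\mathcal R_k$, since otherwise $X_t=0$. Then $X_t=\eta_r\zeta$, where $\zeta$ is bounded and $\Fc_{r-}$-measurable. The claim is clear if $s\ge r$. If $s<r$, then $N_r$ is $\Fc_{r-}$-measurable by continuity, and
$$
\E\big[X_t(N_t-N_s)\big|\Fc_s\big]=\E\big[\eta_r\,\zeta\,(N_r-N_s)\big|\Fc_s\big]=0 .
$$
Lemma \ref{lem:comp} below now gives $[X,N]=0$.

\vspace{0.5em}

Let $\omega$ be a bounded, continuous, non-decreasing function on $\R_+$ with $\omega(0)=0$ and $\omega(a_n/8)=2^{-n}$ for all $n$. Set $f(x):=\int_0^{|x|}\omega(u)\,du$. Then $f$ is $C^1$ with bounded derivative, and $f(a_n/4)\ge2^{-n}a_n/8$. Since $f$ is even, $f(X)$ is $\G$-adapted, so that $m(f)=f(X)$.

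Take $N:=W^\circ_{\cdot\wedge2}$ and $c^\eps_s:=\E[f(X_{s+\eps})\De N_s|\Fc_s]$. This quantity vanishes unless $s<r\le s+\eps\le r+\delta_k$ for some $k$ and $r\in\mathcal R_k$. In that case,
$$
c^\eps_s=f\Big(a_k\psi\Big(\frac{s+\eps-r}{\delta_k}\Big)\Big)\,\E\Big[\1_{\{W^\circ_r>W^\circ_{r-\delta_k}\}}\big(W^\circ_r-W^\circ_{s\vee(r-\delta_k)}\big)\Big|\Fc_s\Big].
$$
Given $\Fc_s$, the indicator is a non-decreasing function of the centered increment that multiplies it. The conditional expectation is therefore non-negative, and it equals $\sqrt{\delta_k/(2\pi)}$ when $s\le r-\delta_k$.

Now let $\eps=2\delta_n$ with $n\ge2$. Consider the times $s$ such that $s+\eps\in[r+\delta_n/4,r+3\delta_n/4]$ for some $r\in\mathcal R_n$. They form a subset of $[0,1]$ of measure $2^{-n}/4$. For each of them, $s\le r-\delta_n$ and the value of $\psi$ is at least $1/4$. Thus
$$
\frac1\eps\int_0^1c^\eps_s\,ds\ \ge\ \frac1{2\delta_n}\cdot\frac{2^{-n}}4\cdot\frac{2^{-n}a_n}8\cdot\sqrt{\frac{\delta_n}{2\pi}}\ =\ \frac{2^n}{64\sqrt{2\pi}} .
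$$
By Lemma \ref{lem:comp}, $[f(X),N]^{2\delta_n}_1\to\infty$ in probability. So $f(X)$ is not a weak Dirichlet process. For the pair $(0,X)$, (L) is trivial, and (B) must fail by Theorem \ref{thm:main}(i).
\end{proof}

\begin{lemma}\label{lem:comp}
Let $V$ be a bounded adapted process with a deterministic modulus of continuity $w$, let $N\in\Mc$, and let $c^\eps_s$ be the optional version of $\E[V_{s+\eps}\De N_s|\Fc_s]$. Then
$$
\Big\|\,\Big|[V,N]^\eps-\frac1\eps\int_0^\cdot c^\eps_s\,ds\Big|^*_T\Big\|_{L^2}\le2\,w(\eps)\,\|N\| .
$$
\end{lemma}

\begin{proof}
The variable $D_s:=\De V_s\De N_s-c^\eps_s$ is $\Fc_{s+\eps}$-measurable, and $\E[D_s|\Fc_s]=0$. For each $u\in[0,\eps)$, $(D_{u+i\eps})_{i\ge0}$ is thus a sequence of martingale differences, with $\sum_i\E[D_{u+i\eps}^2]\le w(\eps)^2\|N\|^2$. Since
$$
\frac1\eps\int_0^tD_s\,ds=\frac1\eps\int_0^\eps\sum_{i:\,u+i\eps\le t}D_{u+i\eps}\,du ,
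$$
the result follows from the inequalities of Doob and Minkowski.
\end{proof}

\begin{remark}
Theorem 3.3 in the arXiv version of \cite{CJMS} asserts $C^1$-stability without an energy condition, for covariations taken along refining partitions. Its proof refers back to an argument that uses finite energy, and the statement is not compatible with the second example above. Indeed, the same computations apply along the partitions $2\delta_n\Z\cup(\mathcal R_n+\delta_n/2)$. This does not affect the results of \cite{CJMS} on processes of finite energy.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.} 100, 1991.

\bibitem{BR17} E.~Bandini and F.~Russo. Weak Dirichlet processes with jumps. \emph{Stochastic Process. Appl.} 127, 2017.

\bibitem{BR} E.~Bandini and F.~Russo. Weak Dirichlet processes and generalized martingale problems. arXiv:2205.03099.

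\bibitem{BTW} B.~Bouchard, X.~Tan and J.~Wang. A $C^1$-It\^o's formula for flows of semimartingale distributions. arXiv:2307.07165.

\bibitem{BY} P.~Br\'emaud and M.~Yor. Changes of filtrations and of probability measures. \emph{Z. Wahrsch. Verw. Gebiete} 45, 1978.

\bibitem{BLPR} R.~Buckdahn, J.~Li, S.~Peng and C.~Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.} 45, 2017.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I, II}. Springer, 2018.

\bibitem{Cav} T.~Cavallazzi. It\^o-Krylov's formula for a flow of measures. arXiv:2110.05251.

\bibitem{CJMS} F.~Coquet, A.~Jakubowski, J.~M\'emin and L.~S\l omi\'nski. Natural decomposition of processes and weak Dirichlet processes. arXiv:math/0403461.

\bibitem{DM} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

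\bibitem{ER} M.~Errami and F.~Russo. $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. \emph{Stochastic Process. Appl.} 104, 2003.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{FTT} A.~Fadle, M.~Talbi and N.~Touzi. It\=o and It\=o-Wentzell chain rule for flows of conditional laws of continuous semimartingales: an easy approach. arXiv:2404.11010.

\bibitem{GT} W.~Gangbo and A.~Tudorascu. On differentiability in the Wasserstein space and well-posedness for Hamilton-Jacobi equations. \emph{J. Math. Pures Appl.} 125, 2019.

\bibitem{GR} F.~Gozzi and F.~Russo. Weak Dirichlet processes with a stochastic control perspective. \emph{Stochastic Process. Appl.} 116, 2006.

\bibitem{GrR} S.~E.~Graversen and M.~Rao. Quadratic variation and energy. \emph{Nagoya Math. J.} 100, 1985.

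\bibitem{GZ} X.~Guo and J.~Zhang. It\^o's formula for flows of conditional measures on semimartingales. arXiv:2404.11167.

\bibitem{Rud} W.~Rudin. \emph{Functional Analysis}, second edition. McGraw-Hill, 1991.

\bibitem{RV} F.~Russo and P.~Vallois. The generalized covariation process and It\^o formula. \emph{Stochastic Process. Appl.} 59, 1995.

\bibitem{TT} M.~Talbi and N.~Touzi. It\^o-Wentzell formulas for semimartingale conditional laws with applications to mean-field control. arXiv:2510.00242.

\bibitem{Yor} M.~Yor. Sur les th\'eories du filtrage et de la pr\'ediction. \emph{S\'eminaire de Probabilit\'es XI}, Springer, 1977.

\end{thebibliography}

\end{document}
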